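\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newenvironment{parts}{\begin{itemize}}{\end{itemize}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\e}{\epsilon}
\renewcommand{\L}{\Lambda}
\newcommand{\bfmu}{{\boldsymbol\mu}}
\newcommand{\bfxi}{{\boldsymbol\xi}}
\newcommand{\bfzeta}{{\boldsymbol\zeta}}
\newcommand{\bfm}{{\boldsymbol m}}
\newcommand{\bfX}{{\boldsymbol X}}
\newcommand{\bfzero}{{\boldsymbol0}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
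\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\RA}{\operatorname{\mathcal{R}\!\!\mathcal{A}}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Rcal}{{\mathcal R}}

\begin{document}

\title[Short Proofs for Divisor Divisibility Sequences]
{Divisor Divisibility Sequences on Tori:\\ Two Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_f(\Lambda)$ be the product of the non-zero values of a Laurent
polynomial~$f$ on a finite subgroup~$\Lambda$ of a torus. Silverman
stated two main theorems about these products: a complete
factorization for generic~$f$, and an analytic estimate for ranks of
apparition. We prove the first, in full generality, by counting the
roots of a polynomial in one variable. We show that the second is
false as stated. It becomes true if each prime contributes only its
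smallest rank of apparition, and we deduce this version, with an
explicit constant, from the inequality of arithmetic and geometric
means.
\end{abstract}

\subjclass[2020]{Primary: 11B39; Secondary: 11N37, 11R18}
\keywords{divisibility sequence, rank of apparition}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{section:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two facts about the divisibility sequence $a^n-1$ are classical.
If~$a$ is an indeterminate, then its terms are products of
irreducible cyclotomic polynomials. If $a\ge2$ is an integer, then few
primes make an early first appearance among its divisors.
Silverman~\cite{Sil} formulated an analogue of each fact for tori of
arbitrary dimension, and these analogues are the two main theorems of
his paper. The present note treats both. Our notation is collected in
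Table~\ref{table:notation}, and numbered references to~\cite{Sil} are
to the arXiv version.

\begin{table}[ht]
\begin{tabular}{|c@{\quad}l|} \hline
$R$, $K$ & an integrally closed domain and its field of fractions\\
$\Kbar$ & a separable closure of $K$\\
$\bfmu_n$ & the $n$'th roots of unity in $\Kbar$\\
$f$ & a non-zero element of $R[X_1^{\pm1},\ldots,X_N^{\pm1}]$, where $N\ge1$\\
$M$ & the support of $f$, so $f=\sum_{\bfm\in M}a_\bfm\bfX^\bfm$ with $a_\bfm\ne0$\\
$L(f)$ & the length $\sum|a_\bfm|$ of $f$, when $R=\ZZ$\\
$\L$, $\|\L\|$ & a finite subgroup of $\GG_m^N(\Kbar)$ and its order\\
$K(\bfxi^M)$ & the field $K(\bfxi^\bfm:\bfm\in M)$, for a torsion point $\bfxi$\\
\hline
\end{tabular}
\medskip
\caption{Notation}
\label{table:notation}
\end{table}

\begin{definition}
The \emph{divisor divisibility sequence}, or \emph{DD-sequence},
of~$f$ is the function
\[
  W_f(\L)=\prod_{\substack{\bfzeta\in\L\\ f(\bfzeta)\ne0}} f(\bfzeta).
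\]
For a torsion point $\bfxi\in\GG_m^N(\Kbar)$ we put
\[
  C_f(\bfxi)=\Norm_{K(\bfxi^M)/K}f(\bfxi).
\]
We call~$f$ \emph{generic} if $\bfzero\in M$, the~$a_\bfm$ are
independent indeterminates over some field~$\FF$, and
$R=\FF[a_\bfm]_{\bfm\in M}$. The field~$\FF$ is arbitrary.
\end{definition}

The first main theorem is the following~\cite[Theorems~8 and~9]{Sil}.

\begin{theorem}[Silverman]
\label{theorem:factor}
With notation as above, the following hold.
\begin{parts}
\Part{(a)}
Every $C_f(\bfxi)$ lies in~$R$, and
\[
  W_f(\L)=\prod_{\bfxi} C_f(\bfxi)^{[K(\bfxi):K(\bfxi^M)]},
\]
where~$\bfxi$ runs over representatives of those
$\Gal(\Kbar/K)$-orbits in~$\L$ on which~$f$ is non-zero.
\Part{(b)}
If~$f$ is generic, then every~$C_f(\bfxi)$ is irreducible in~$R$.
Thus~\textup{(a)} is the complete factorization of~$W_f(\L)$.
\end{parts}
\end{theorem}

We prove this in Section~\ref{section:factor}. The point is to single
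out the variable~$a_\bfzero$. As a polynomial in~$a_\bfzero$, the
norm~$C_f(\bfxi)$ is monic, and its roots are distinct and conjugate.

The second main theorem concerns $R=\ZZ$.

\begin{definition}
A \emph{rank of apparition} of a prime~$p$ is a group~$\L$ that is
minimal, under inclusion, among those with $p\mid W_f(\L)$. We
write~$\RA_f(p)$ for the set of these groups, and~$r_f(p)$ for the
least order of any of them, with $r_f(p)=\infty$ if there are none.
For $\e>0$ we put
\[
  S_f(\e)=\sum_p\frac{\log p}{p}\sum_{\L\in\RA_f(p)}\frac{1}{\|\L\|^\e}.
\]
\end{definition}

It is asserted in~\cite[Theorems~5 and~23]{Sil} that there is a
constant~$c_f$ with
\begin{equation}
  \label{eqn:claim}
  S_f(\e)\le (N+1)\e^{-1}+c_f\quad\text{for all $\e>0$.}
\end{equation}
We cannot give a simpler proof of~\eqref{eqn:claim}, because it is
false in every dimension.

\begin{theorem}
\label{theorem:false}
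Let $R=\ZZ$ and $\e>0$.
\begin{parts}
\Part{(a)}
If $N\ge1$ and $f=2(X_1-1)$, then $S_f(\e)=\infty$ for $\e\le N$.
\Part{(b)}
If $N\ge2$ and $f=X_1-2$, then $S_f(\e)=\infty$ for $\e\le N-1$.
\Part{(c)}
If $N=2$ and $f=X_1+X_2+3$, then $S_f(\e)=\infty$ for $\e\le\frac12$.
Indeed, the term with $p=2$ is already infinite.
\Part{(d)}
For every~$f$ we have $S_f(\e)<\infty$ when $\e>N$.
\end{parts}
\end{theorem}

Parts~(a) and~(d) show that $\e>N$ is exactly the range in which the
series converges for all~$f$. Part~(c) shows that it does not help to
assume that~$f$ is irreducible, has no zeros on the unit torus, and
depends in an essential way on all of its variables.

The argument in~\cite{Sil} goes wrong in the estimate for the function
called~$D_f(x)$ there. A sum over pairs~$(\L,p)$ is replaced by a sum
over primes~$p$, so a prime with many ranks of apparition is counted
only once. What that argument really bounds is the sum in the next
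theorem.

\begin{theorem}
\label{theorem:rank}
Let $R=\ZZ$. Then for every~$f$ and every $\e>0$,
\[
  \sum_p\frac{\log p}{p\,r_f(p)^\e}\le\frac{N+1}{\e}+\log L(f).
\]
\end{theorem}

Our proof, in Section~\ref{section:rank}, bounds each term separately
by the inequality of arithmetic and geometric means.
Theorem~\ref{theorem:rank} implies the whole of the density estimate
that is deduced from~\eqref{eqn:claim} in~\cite{Sil}; see
Corollary~\ref{corollary:density}.

To summarize:
\begin{parts}
\Part{\textbullet}
The factorization theorem holds as stated, and is proved in
Section~\ref{section:factor}. Its companion on strong divisibility
needs an extra hypothesis; see Section~\ref{section:strong}.
\Part{\textbullet}
The rank of apparition theorem must be corrected. The corrected form
is proved in Section~\ref{section:rank}, and the counterexamples are
in Section~\ref{section:false}.
\end{parts}
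No result of~\cite{Sil} is used in any proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some Remarks on Earlier Proofs}
\label{section:history}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For generic~$f$, the polynomial~$C_f(\bfxi)$ is a norm form, so
Theorem~\ref{theorem:factor}(b) is a version of the classical
irreducibility criterion for such forms~\cite[Chapter~2, \S1]{BS}. The
proofs in~\cite{BS} and~\cite{Sil} use unique factorization in a
polynomial ring in several variables over an extension field, and they
have to control the scalars by which linear factors may differ. Our
proof needs neither step. Its underlying idea, that a linear form with
indeterminate coefficients is a primitive element, goes back to Galois
and Kronecker, and we claim no novelty for it.

The series in Theorem~\ref{theorem:rank} descends from work of
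Romanoff~\cite{Rom} and of Erd\H{o}s and Tur\'an~\cite{ET}. For
$f=X-a$, the bound $2/\e+O(1)$ is due to Murty, Rosen, and
Silverman~\cite{MRS}. Their method is to multiply the initial terms of
the sequence into one integer~$A$, to apply the Mertens-type estimate
\[
  \sum_{p\mid A}\frac{\log p}{p}\le\log\log A+O(1),
\]
and to finish by Abel summation. The same scheme remains in use; see
for example~\cite[Section~2]{Wang}. In~\cite{Sil} it is combined with a
count of the finite subgroups of~$\GG_m^N$, obtained from the
Dirichlet series of Hecke operators and a Tauberian theorem.

We use none of these tools. From the earlier work we keep the
observation that a small integer has few prime factors, which appears
here as Lemma~\ref{lemma:sums}(b). Its use to show that multiplicative
orders are usually large is also well known; see~\cite{EM}.
Lemma~\ref{lemma:sums}(a) is standard, and a sharper form is
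in~\cite[Lemma~3.2]{ABL}. We have not found the termwise
argument~\eqref{eqn:amgm} or the counterexamples to~\eqref{eqn:claim}
in the literature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on DD-Sequences}
\label{section:basic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An element of $\Gal(\Kbar/K)$ sends each torsion point to a power of
itself, so every~$\L$ is Galois stable. We record the elementary
consequences; compare~\cite[Propositions~1 and~22]{Sil}.

\begin{proposition}
\label{proposition:basic}
Let $\L'\subseteq\L$ be finite subgroups of $\GG_m^N(\Kbar)$.
\begin{parts}
\Part{(a)}
$W_f(\L)$ is a non-zero element of~$R$, and $W_f(\L')\mid W_f(\L)$.
\Part{(b)}
Let $R=\ZZ$, and let~$\gp$ be a prime above~$p$ in the ring of all
algebraic integers. Then $p\mid W_f(\L)$ if and only if some
$\bfzeta\in\L$ satisfies $0\ne f(\bfzeta)\in\gp$. Every group
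in~$\RA_f(p)$ is generated by such a point.
\end{parts}
\end{proposition}
\begin{proof}
(a)\enspace
Both $W_f(\L)$ and $W_f(\L)/W_f(\L')$ are products of non-zero values
of~$f$ over Galois stable sets of torsion points. They are therefore
in~$K$ and integral over~$R$, and hence in~$R$.
\par\noindent(b)\enspace
The first assertion holds because~$\gp$ is prime and $\gp\cap\ZZ=p\ZZ$.
It gives $p\mid W_f(\langle\bfzeta\rangle)$, so a minimal~$\L$ must
equal~$\langle\bfzeta\rangle$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic Factorization by Counting Roots}
\label{section:factor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~$\ref{theorem:factor}$]
(a)\enspace
The norm~$C_f(\bfxi)$ is in~$K$ and integral over~$R$, so it is
in~$R$. Since $f(\bfxi)\in K(\bfxi^M)$, the product of the values
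of~$f$ on the orbit of~$\bfxi$ is
\[
  \Norm_{K(\bfxi)/K}f(\bfxi)=C_f(\bfxi)^{[K(\bfxi):K(\bfxi^M)]}.
\]
Now multiply over the orbits.
\par\noindent(b)\enspace
Write $T=a_\bfzero$ and $R=R_0[T]$, where
$R_0=\FF[a_\bfm]_{\bfm\ne\bfzero}$. Let $G=\Gal\bigl(K(\bfxi^M)/K\bigr)$.
Then
\begin{equation}
  \label{eqn:alpha}
  C_f(\bfxi)=\prod_{\tau\in G}(T-\tau\alpha),
  \quad\text{where}\quad
  \alpha=\alpha(\bfxi)=-\sum_{\bfm\ne\bfzero}a_\bfm\bfxi^\bfm.
\end{equation}
The~$a_\bfm$ are linearly independent over the algebraic closure
of~$\FF$, so~$\tau\alpha$ determines the roots of
unity~$\tau(\bfxi^\bfm)$, and these determine~$\tau$. Thus
the~$\tau\alpha$ are distinct.

Suppose that $C_f(\bfxi)=AB$ in~$R_0[T]$. One factor, say~$A$, vanishes
at~$\alpha$. Since~$G$ fixes~$R_0$, it vanishes at all~$\#G$ of
the~$\tau\alpha$, so $\deg_T A=\#G$. Hence~$B$ lies in~$R_0$ and
divides the leading coefficient~$1$, so~$B$ is a unit.
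Finally,~$C_f(\bfxi)$ is not a unit, since it has positive degree.
\end{proof}

\begin{remark}
The proof of~(a) works for any finite Galois stable set of torsion
points. Applied to the set of generators of a cyclic group, it gives
the factorization of the primitive part~$V_f(\L)$
in~\cite[Theorem~8(b)]{Sil}. The double product
in~\cite[Theorem~8(c)]{Sil} is our product, with the orbits sorted
according to the cyclic group that they generate.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong Divisibility}
\label{section:strong}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

According to~\cite[Proposition~14]{Sil}, a generic~$f$ with $\#M\ge2$
satisfies, up to units,
\begin{equation}
  \label{eqn:strong}
  \gcd\bigl(W_f(\L_1),W_f(\L_2)\bigr)=W_f(\L_1\cap\L_2).
\end{equation}
This requires a further hypothesis.

\begin{example}
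Let $\FF=\mathbb{Q}$ and $f=a_0+a_6X^6$. Then
$W_f(\bfmu_n)=(a_0+a_6)^n$ for $n=1,2,3$, so~\eqref{eqn:strong} fails
for $\L_1=\bfmu_2$ and $\L_2=\bfmu_3$.
\end{example}

\begin{proposition}
If~$f$ is generic and~$M$ generates~$\ZZ^N$, then~\eqref{eqn:strong}
holds for all~$\L_1$ and~$\L_2$.
\end{proposition}
\begin{proof}
In the notation of~\eqref{eqn:alpha} we have
$W_f(\L)=\prod_{\bfzeta\in\L}\bigl(T-\alpha(\bfzeta)\bigr)$. The
element~$\alpha(\bfzeta)$ determines~$\bfzeta^\bfm$ for all
$\bfm\in M$, and hence it determines~$\bfzeta$. So the two quotients
$W_f(\L_i)/W_f(\L_1\cap\L_2)$ are monic polynomials in~$R_0[T]$ without
a common root. Any common divisor has degree~$0$ in~$T$ and
divides~$1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Least Rank of Apparition}
\label{section:rank}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

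From now on $R=\ZZ$. Theorem~\ref{theorem:rank} interpolates between
the following two estimates.

\begin{lemma}
\label{lemma:sums}
For every $t>0$ we have
\[
  \textup{(a)}\enspace\sum_p\frac{\log p}{p^{1+t}}\le\frac1t,
  \qquad
  \textup{(b)}\enspace\sum_p\frac{\log p}{r_f(p)^{N+1+t}}
     \le\frac{1+t}{t}\log L(f).
\]
\end{lemma}
\begin{proof}
Let $Z=\sum_{n\ge1}n^{-1-t}$. The integral test gives
$\sum_{n>m}n^{-1-t}\le m^{-t}/t$ for $m\ge1$, and in particular
$Z\le(1+t)/t$.
\par\noindent(a)\enspace
Since $\sum_{p\mid n}\log p\le\log n\le\sum_{m<n}1/m$, we have
\[
  Z\sum_p\frac{\log p}{p^{1+t}}
  =\sum_{n\ge1}\frac{1}{n^{1+t}}\sum_{p\mid n}\log p
  \le\sum_{m\ge1}\frac1m\sum_{n>m}\frac1{n^{1+t}}
  \le\frac Zt.
\]
(b)\enspace
A group of order~$n$ lies in~$\bfmu_n^N$. By
Proposition~\ref{proposition:basic}(a), every prime with $r_f(p)=n$
therefore divides the non-zero integer~$W_f(\bfmu_n^N)$. This integer
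is a product of at most~$n^N$ numbers of absolute value at most~$L(f)$,
so
\[
  \sum_{r_f(p)=n}\log p\le n^N\log L(f).
\]
Divide by $n^{N+1+t}$ and sum over~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:rank}$]
Let $d=N+1$. The weighted inequality of arithmetic and geometric means,
$u^\lambda v^{1-\lambda}\le\lambda u+(1-\lambda)v$, with
$\lambda=d/(d+\e)$, gives
\begin{equation}
  \label{eqn:amgm}
  \frac{1}{p\,r_f(p)^\e}
  \le\frac{d}{d+\e}\cdot\frac{1}{p^{1+\e/d}}
    +\frac{\e}{d+\e}\cdot\frac{1}{r_f(p)^{d+\e}}.
\end{equation}
Multiply by $\log p$ and sum over~$p$. Lemma~\ref{lemma:sums}(a) with
$t=\e/d$ and Lemma~\ref{lemma:sums}(b) with $t=\e$ yield
\[
  \sum_p\frac{\log p}{p\,r_f(p)^\e}
  \le\frac{d}{d+\e}\cdot\frac d\e+\frac{1+\e}{d+\e}\log L(f)
  \le\frac d\e+\log L(f).
  \qedhere
\]
\end{proof}

The first assertion of the next result is~\cite[Corollary~25]{Sil},
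which is thus unaffected by the failure of~\eqref{eqn:claim}.

\begin{corollary}
\label{corollary:density}
For $\theta>0$, let $\Pcal=\{p:r_f(p)\le p^\theta\}$. Then the upper
logarithmic Dirichlet density
\[
  \overline\delta(\Pcal)
  =\limsup_{t\to0^+}\;t\sum_{p\in\Pcal}\frac{\log p}{p^{1+t}}
\]
is at most $(N+1)\theta$. If $\theta<1/(N+1)$, then it is zero.
\end{corollary}
\begin{proof}
For $p\in\Pcal$ we have $p^{-t}\le r_f(p)^{-t/\theta}$, so the first
assertion follows from Theorem~\ref{theorem:rank} with $\e=t/\theta$.
If $1/\theta>N+1$, then
\[
  \sum_{p\in\Pcal}\frac{\log p}{p}
  \le\sum_p\frac{\log p}{r_f(p)^{1/\theta}}<\infty
  \quad\text{from Lemma~\ref{lemma:sums}(b),}
\]
which gives the second.
\end{proof}

In dimension one we can also bound the sum over all ranks of
apparition.

\begin{corollary}
\label{corollary:dimone}
Let $f\in\ZZ[X]$ have degree~$D$, and suppose that its coefficients
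have greatest common divisor~$1$. Then
\[
  S_f(\e)\le D\bigl(2\e^{-1}+\log L(f)\bigr)\quad\text{for all $\e>0$.}
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem:rank}, it is enough to show that
$\#\RA_f(p)\le D$. Fix~$\gp$ above~$p$.
Proposition~\ref{proposition:basic}(b) says that each
$\bfmu_n\in\RA_f(p)$ has a generator that reduces to one of the at
most~$D$ roots of~$f$ modulo~$\gp$. The order of this root is the
prime-to-$p$ part of~$n$. If two ranks of apparition give the same
root, then the ratio of their orders is a power of~$p$. So one contains
the other, and by minimality they are equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sum over All Ranks of Apparition}
\label{section:false}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{theorem:false}. Fix a primitive
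$n$'th root of unity~$\omega$, and consider the groups
\begin{equation}
  \label{eqn:graphs}
  \bigl\langle(\omega,\eta_2,\ldots,\eta_N)\bigr\rangle
  \quad\text{with $\eta_2,\ldots,\eta_N\in\bfmu_n$.}
\end{equation}
The first coordinate maps each of them isomorphically onto~$\bfmu_n$,
so they are $n^{N-1}$ distinct groups of order~$n$.

For part~(c) we need the standard bound for Jacobi
sums~\cite[Chapter~5, \S3]{LN}: if~$\psi$ and~$\chi$ are characters
of~$\FF_q^*$ and~$\chi$ is non-trivial, then
\begin{equation}
  \label{eqn:jacobi}
  \biggl|\sum_{x\in\FF_q,\;x\ne0,1}\psi(x)\chi(1-x)\biggr|\le\sqrt q.
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{theorem:false}$]
(a)\enspace
Since $f(1,\ldots,1)=0$, the value of~$W_f$ on the trivial group
is~$1$. If $n=\ell$ is prime, then its value on each
group~\eqref{eqn:graphs} is $\pm2^{\ell-1}\ell$. So all of these groups
are in~$\RA_f(2)$, and
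\[
  \sum_{\L\in\RA_f(2)}\|\L\|^{-\e}
  \ge\sum_{\ell~\text{prime}}\ell^{N-1-\e}=\infty
  \quad\text{for $\e\le N$.}
\]

\par\noindent(b)\enspace
If the first coordinate maps~$\L$ onto~$\bfmu_m$, then
$W_f(\L)=\pm(2^m-1)^{\|\L\|/m}$. Let~$p$ be an odd prime, and let~$n$
be the order of~$2$ modulo~$p$. Each group~\eqref{eqn:graphs} has
$m=n$, while its proper subgroups have $m<n$, so it is in~$\RA_f(p)$.
For $\e\le N-1$, the inner sum in~$S_f(\e)$ is thus at least
$n^{N-1-\e}\ge1$. Hence $S_f(\e)\ge\sum_{p>2}(\log p)/p=\infty$.

\par\noindent(c)\enspace
Let~$k$ be a prime, let $q=2^k$, and let
\[
  \Rcal_k=\bigl\{\L\in\RA_f(2):\|\L\|~\text{divides}~q-1\bigr\}.
\]
The numbers $2^k-1$ are pairwise coprime, and the trivial group is not
in~$\RA_f(2)$ because $f(1,1)=5$. So the sets~$\Rcal_k$ are disjoint,
and it suffices to prove that
\begin{equation}
  \label{eqn:block}
  \sum_{\L\in\Rcal_k}\|\L\|^{-1/2}\ge\frac1{2e}
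  \quad\text{for every prime $k$.}
\end{equation}

Reduction modulo a prime~$\gp$ above~$2$ identifies~$\bfmu_{q-1}$
with~$\FF_q^*$. For a generator~$x$ of~$\FF_q^*$, let
$\bfzeta_x\in\bfmu_{q-1}^2$ be the point corresponding to $(x,1-x)$.
Then $f(\bfzeta_x)\in\gp$, and $f(\bfzeta_x)\ne0$ by the triangle
inequality. By Proposition~\ref{proposition:basic}(b), the
group~$\langle\bfzeta_x\rangle$ contains some $\L\in\Rcal_k$.

Fix a group~$\L$ that arises in this way, and let $n=\|\L\|$. We count
the generators~$x$ with $\L\subseteq\langle\bfzeta_x\rangle$. The first
coordinate is injective on each~$\langle\bfzeta_x\rangle$, so
$\L=\{(u,u^j):u\in\bfmu_n\}$ for an integer~$j$ depending only on~$\L$.
If $\L\subseteq\langle\bfzeta_x\rangle$, then $\bfzeta_x^{(q-1)/n}$
generates~$\L$, and so
\[
  \bigl(x^{-j}(1-x)\bigr)^{(q-1)/n}=1\quad\text{in $\FF_q$.}
\]
This says that $x^{-j}(1-x)$ is an $n$'th power. By orthogonality of
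characters, the number of $x\ne0,1$ with this property is
\begin{align*}
  \frac1n\sum_{\chi^n=1}\;\sum_{x\ne0,1}\chi^{-j}(x)\chi(1-x)
  &\le\frac qn+\sqrt q &&\text{from \eqref{eqn:jacobi},}\\
  &\le\frac{2q}{\sqrt n} &&\text{since $1\le n\le q$.}
\end{align*}
Every generator is counted for at least one~$\L$, so
\[
  \varphi(q-1)\le2q\sum_{\L\in\Rcal_k}\|\L\|^{-1/2}.
\]
Finally, $q-1$ has at most $k-1$ prime factors, and each of them is
congruent to~$1$ modulo~$k$. Since also $q\ge k+1$, we get
\[
  \frac{\varphi(q-1)}{q}
  =\Bigl(1-\frac1q\Bigr)
   \prod_{\substack{\ell\mid q-1\\ \ell~\text{prime}}}\Bigl(1-\frac1\ell\Bigr)
  \ge\Bigl(1-\frac1{k+1}\Bigr)^k\ge\frac1e.
\]
This proves~\eqref{eqn:block}.

\par\noindent(d)\enspace
Let $0<2\delta<\e-N$. Ranks of apparition are cyclic by
Proposition~\ref{proposition:basic}(b), and there are at most
$n^N/\varphi(n)=O(n^{N-1+\delta})$ cyclic groups~$\L$ of order~$n$. For
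each of them,
\[
  \sum_{p\mid W_f(\L)}\frac{\log p}{p}
  \le\sum_{p\le n}\frac{\log p}{p}+\frac{\log|W_f(\L)|}{n}
  \le(\log n)^2+\log L(f)=O(n^\delta).
\]
Hence $S_f(\e)=O\bigl(\sum_n n^{N-1+2\delta-\e}\bigr)$, which is finite.
\end{proof}

Even when the series converges for all $\e>0$, the constant
in~\eqref{eqn:claim} can be wrong. The following example shows that the
factor~$D$ in Corollary~\ref{corollary:dimone} cannot simply be deleted.

\begin{example}
Let $N=1$ and
\[
  f(X)=\prod_{\ell\in\{7,11,13\}}\frac{X^\ell-2^\ell}{X-2}.
\]
Let $p>13$ be a prime that is not congruent to~$1$ modulo $7$, $11$,
or~$13$, and let~$r$ be the order of~$2$ modulo~$p$. The roots of~$f$
modulo~$\gp$ have orders $7r$, $11r$, and~$13r$, so
Proposition~\ref{proposition:basic}(b) gives
\[
  \RA_f(p)=\{\bfmu_{7r},\bfmu_{11r},\bfmu_{13r}\}.
\]
The inner sum in~$S_f(\e)$ is therefore at least $3(13p)^{-\e}$. By
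Dirichlet's theorem, these primes have logarithmic Dirichlet density
$\frac56\cdot\frac9{10}\cdot\frac{11}{12}=\frac{11}{16}$. Hence
\[
  \liminf_{\e\to0^+}\e S_f(\e)\ge\frac{33}{16}>2=N+1.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Further Question}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}
(\textbf{Abscissa of Convergence})
Suppose that the coefficients of~$f$ have greatest common divisor~$1$.
Is $S_f(\e)$ finite for all $\e>N-1$? Corollary~\ref{corollary:dimone}
gives an affirmative answer for $N=1$, and
Theorem~\ref{theorem:false}(b) shows that this range could not be
enlarged for $N\ge2$.
\end{question}

\begin{thebibliography}{9}

\bibitem{ABL}
B.~Alexeev, K.~Barreto, Y.~Li, J.~D. Lichtman, L.~Price, J.~I. Shah,
Q.~Tang, and T.~Tao.
Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond.
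arXiv:2605.00301, 2026.

\bibitem{BS}
Z.~I. Borevich and I.~R. Shafarevich.
\emph{Number Theory}. Academic Press, New York, 1966.

\bibitem{EM}
P.~Erd\H{o}s and M.~R. Murty.
On the order of $a$ (mod $p$).
In \emph{Number Theory (Ottawa, 1996)}, CRM Proc. Lecture Notes~19,
pages 87--97. Amer. Math. Soc., 1999.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an.
Ein zahlentheoretischer Satz.
\emph{Bull. Inst. Math. M\'ec. Univ. Tomsk}, 1:101--103, 1935.

\bibitem{LN}
R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}. Cambridge University Press, second edition, 1997.

\bibitem{MRS}
M.~R. Murty, M.~Rosen, and J.~H. Silverman.
Variations on a theme of Romanoff.
\emph{Internat. J. Math.}, 7(3):373--391, 1996.

\bibitem{Rom}
N.~P. Romanoff.
\"Uber einige S\"atze der additiven Zahlentheorie.
\emph{Math. Ann.}, 109:668--678, 1934.

\bibitem{Sil}
J.~H. Silverman.
Divisor divisibility sequences on tori.
\emph{Acta Arith.}, 177(4):315--345, 2017. arXiv:1511.09038.

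\bibitem{Wang}
E.~Wang.
Romanoff type theorems for polynomials over finite fields.
arXiv:2609.22875, 2026.

\end{thebibliography}

\end{document}
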